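\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The second best Sobolev constant of $\Sp^1\times\Sp^{n-1}$\\ and its extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal zeroth order constant $B_0$ in the sharp Sobolev inequality of Hebey and Vaugon on the product of a circle and the unit sphere $\Sp^{n-1}$. The result holds for every $n\ge3$ and every circle of radius at least $\min\{1,2/\sqrt{n-2}\}$, and thus for the standard product in all dimensions. The constant is given by two quadratures. The extremal function is unique up to translations and constant factors, and it is a rescaled Delaunay solution. The proof replaces the problem on the manifold by a constrained problem in one variable, whose critical equation is integrable. The restriction on the radius has the right order in $n$.
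\end{abstract}

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n\ge3$, let $2^*=2n/(n-2)$, and let $\omega_n$ be the volume of the unit sphere $\Sp^n$. The best constant in the Euclidean Sobolev inequality is $K_n^2=4/(n(n-2)\omega_n^{2/n})$, see \cite{Au,Ta}. Hebey and Vaugon \cite{HV96} proved that, for some $B$,
\begin{equation}\label{AB}
\|u\|_{2^*}^2\le K_n^2\|\nabla u\|_2^2+B\|u\|_2^2,\qquad u\in H^1(M).
\end{equation}
The least such $B$ is the \emph{second best constant} $B_0(M)$. A nonzero function giving equality with $B=B_0(M)$ is called \emph{extremal}.

Computing $B_0$ and describing the extremals are basic questions of the $AB$ program \cite{He,DH}. Aubin showed that $B_0(\Sp^n)=\omega_n^{-2/n}$ (see \cite{He}). By Djadli and Druet \cite{DD}, extremals exist if $n\ge4$ and the scalar curvature is constant, but this identifies neither the extremals nor $B_0$. Exact values are rare, and a standard example for which only bounds have been available is
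\[
M_T=(\R/T\Z)\times\Sp^{n-1}.
\]
Here the estimate of Hebey and Vaugon \cite{HV92,He} reads
\begin{equation}\label{HV}
\frac{n-2}{n\,\omega_n^{2/n}}\le B_0(M_T)\le\frac{n-2}{n\,\omega_n^{2/n}}\Big(1+\frac{4\pi^2}{(n-2)^2T^2}\Big);
\end{equation}
see also the account in \cite[\S1.2]{BM}. Bounds of this kind are used to prove multiplicity results for critical equations \cite{HV92,De}. We study the following problem.

\medskip
\noindent{\bf Problem $(B_0)$:} {\em Given $n\ge3$ and $T>0$, find $B_0(M_T)$ and all extremal functions.}
\medskip

By H\"older's inequality this is also a problem of optimal potentials: $-K_n^{-2}B_0$ is the infimum of the first eigenvalue of $-\Delta-q$ over the ball $\|q\|_{n/2}\le K_n^{-2}$.

Positive solutions of the Yamabe equation on $M_T$ depend only on the circle variable, by the method of moving planes \cite{CGS,Sc}. That method does not apply to {\bf problem $(B_0)$}, where the linear coefficient exceeds the conformal one. Moreover, functions concentrating at a point saturate \eqref{AB} in the limit, and these are far from symmetric.

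We solve {\bf problem $(B_0)$} for all $n\ge3$ and all
\[
T\ge T_n:=2\pi\min\Big\{1,\frac2{\sqrt{n-2}}\Big\}.
\]
The answer is Theorem \ref{main}. It shows in particular that the true correction in \eqref{HV} is of order $e^{-(n-2)T/2}$ rather than $T^{-2}$. We do not compute $B_0$ for $T<T_n$. Some restriction is necessary, since the form of the extremals changes when $T$ is below a threshold asymptotic to $\sqrt{2\pi e/n}$.

In Section 2 we attach two numbers to each slice $\{t\}\times\Sp^{n-1}$ of a function, an amplitude $w$ and a measure $y\in(0,1]$ of its uniformity. This gives a relaxed problem in one variable, for which we prove existence and derive the critical equation. In Section 3 we show that critical orbits with $y\not\equiv1$ have too large a volume to be optimal. Section 4 contains the formula for $B_0$, the uniqueness of the extremal and the example $n=4$. Short circles are discussed in Section 5.

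\section{The relaxed problem}

Throughout the paper,
\[
N=n-2,\quad c=\frac{N^2}4,\quad A=\frac{nN}4,\quad
m=\frac{\omega_n}{\omega_{n-1}}=2\int_0^1(1-x^2)^{N/2}dx,\quad \Lambda=Am^{2/n},
\]
and $\av{\cdot}$ is the mean over $\theta\in\Sp^{n-1}$. For $B=K_n^2c(1+\delta)$, inequality \eqref{AB} on $M_T$ says that
\begin{equation}\label{Q}
Q_\delta(u):=\frac{\int_0^T\av{u_t^2+|\nabla_\theta u|^2+c(1+\delta)u^2}\,dt}{\big(\int_0^T\av{|u|^{2^*}}\,dt\big)^{N/n}}\ge\Lambda .
\end{equation}
We use the convex $C^1$ function on $[0,1]$ given by
\[
\Phi(y)=y^2\quad(n\ge4),\qquad
\Phi(y)=\begin{cases}4y^2/3,&y\le1/2,\\ (4y-1)/3,&y\ge1/2\end{cases}\quad(n=3).
\]
Thus $\Phi(1)=1$, and $\kappa:=\Phi'(1)$ equals $2$ for $n\ge4$ and $4/3$ for $n=3$. Finally, put
\[
\delta_0=\frac3{10}\quad(n=3),\qquad \delta_0=\frac1{25}\quad(n=4),\qquad \delta_0=\frac1{50N}\quad(n\ge5).
\]

\subsection{Reduction to one variable}

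For a smooth positive function $u$ on $\Sp^{n-1}$ let
\[
D=\av{|\nabla_\theta u|^2},\qquad Z=\av{u^2},\qquad X=\av{u^r},\qquad Y=\av{u^{2^*}},\qquad r=\frac{2(n-1)}N.
\]

\begin{lemma}\label{slice}
If $X=1$ and $0\le\delta\le1$, then $Y\ge1$ and
\[
D+c(1+\delta)Z\ge cY\big(1+\delta\Phi(1/Y)\big).
\]
\end{lemma}

The case $\delta=0$ is not new. It is a spherical form of an inequality of Del Pino and Dolbeault \cite{DPD}, and it concerns Case's weighted Yamabe quotient with dimensional parameter $1$ \cite{Ca}. We obtain it from the Sobolev inequality in a higher dimension, a device due to Bakry (see \cite{Ca}); a lift by two dimensions is also used in \cite{GN}.

\begin{proof}
H\"older's inequality gives $Y\ge1$. Put $W=D/c+Z$. The product $\Sp^{n-1}\times\mathbb H^2$ is conformal to $\R^{n+1}$ minus a line. Let $\zeta+1$ be the hyperbolic cosine of the distance to a fixed point of $\mathbb H^2$. For $\Psi(\theta,\zeta)\ge0$ in $H^1$, the sharp Sobolev inequality of $\R^{n+1}$ becomes
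\begin{equation}\label{lift}
\int_0^\infty\!\Big\langle|\nabla_\theta\Psi|^2+\zeta(\zeta+2)\Psi_\zeta^2+\tfrac{(n-1)(n-3)}4\Psi^2\Big\rangle d\zeta
\ge\frac{n^2-1}{4n^{2/(n+1)}}\Big(\int_0^\infty\!\av{\Psi^{\frac{2(n+1)}{n-1}}}d\zeta\Big)^{\frac{n-1}{n+1}},
\end{equation}
where we used $n\omega_{n+1}=2\pi\omega_{n-1}$. Take $\Psi=(u^{-2/N}+\zeta)^{-(n-1)/2}$, without normalizing $u$. Integration in $\zeta$ gives
\[
W+\frac2{n-1}X\ge\frac{n+1}{n-1}Y^{\frac{n-1}{n+1}}.
\]
Multiplying $u$ by the constant for which $Y^{(n-1)/(n+1)}=X$, we get $W\ge YX^{-2/(n-1)}$. This inequality is homogeneous, so $W\ge Y$ whenever $X=1$. Since $ZY\ge X^2$ by Cauchy--Schwarz, the lemma follows for $n\ge4$.

Let $n=3$ and $X=1$, so that $W=4D+Z$. Put $\eta(x)=x\Phi(1/x)$, which is $(4-x)/3$ on $[1,2]$ and $4/(3x)$ on $[2,\infty)$. As $x+\delta\eta(x)$ is increasing, it suffices to prove $Z\ge\eta(W)$. The inequality of Dolbeault and Esteban \cite[Theorem 1]{DE}, on $\Sp^2$ with exponent $4$, states that
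\begin{equation}\label{DE}
D\ge\tfrac{32}{47}\big(Z^{-15/32}-Z\big)\qquad\text{if }\av{u^4}=1.
\end{equation}
By convexity the right side is at least $1-Z$. Hence $Z\ge(4-W)/3$, which settles the case $W\le2$.

For $W\ge2$ we need $ZW\ge4/3$. This is clear if $Z\ge2/3$. If $3/8\le Z\le2/3$, then \eqref{DE} gives $ZW\ge(128Z^{17/32}-81Z^2)/47$, a concave function which exceeds $1.37$ at both endpoints. If $Z\le3/8$, we take $\Psi=u\,(1+\zeta/\rho)^{-2}$ in \eqref{lift} and find
\[
\rho\Big(\frac D3+\frac{2Z}{15}\Big)+\frac{2Z}5\ge2\sqrt{\frac\rho{21}}\qquad\text{for all }\rho>0.
\]
Optimization in $\rho$ gives $ZW\ge\frac{10}7-\frac35Z^2>\frac43$.
\end{proof}

Call $(L,w,y)$ an \emph{admissible triple} if $0\ne w\in H^1(\R/L\Z)$, $y:\R/L\Z\to[0,1]$ is measurable, and $\int_0^Ly\,d\tau=T$. Then $L\ge T$, with equality only if $y\equiv1$. Define
\[
J_\delta(L,w,y)=\frac{\int_0^L\big(\dot w^2+c(1+\delta\Phi(y))w^2\big)d\tau}{\big(\int_0^L|w|^{2^*}d\tau\big)^{N/n}},\qquad \nu(\delta)=\inf J_\delta .
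\]

\begin{theorem}\label{reduce}
Let $0\le\delta\le1$. To each smooth $u>0$ on $M_T$ there corresponds an admissible triple with $J_\delta(L,w,y)\le Q_\delta(u)$. It has $y\equiv1$ if and only if $u$ is independent of $\theta$.
\end{theorem}

\begin{proof}
On each slice put $w=X^{1/r}$ and $y=w^{2^*}/Y$. By H\"older's inequality $y\le1$, with equality exactly when $u$ is constant on the slice. Since $2r-2=2^*$, we have $X_t^2\le r^2Y\av{u_t^2}$, that is, $\av{u_t^2}\ge yw_t^2$. Lemma \ref{slice}, applied to $u/w$, gives
\[
D+c(1+\delta)Z\ge cw^2(1+\delta\Phi(y))/y.
\]
Integrate both inequalities in $t$ and change the variable by $d\tau=dt/y$. Then $Y\,dt=w^{2^*}d\tau$ and $\int y\,d\tau=T$, and the result follows.
\end{proof}

\subsection{Existence of optimal triples}

\begin{theorem}\label{exist}
If $\delta\ge0$ and $\nu(\delta)<\Lambda$, then $\nu(\delta)$ is attained.
\end{theorem}

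\begin{proof}
For radial functions on $\R^n$, in logarithmic coordinates, the Sobolev inequality is $\int_\R(\dot v^2+cv^2)\ge\Lambda\|v\|_{2^*}^2$. Cut the circle at a minimum point of $|w|$, and extend $|w|$ to $\R$ by two exponential tails of rate $\sqrt c$. The tails have total energy $2\sqrt c\min w^2\le2\sqrt c\,L^{-1}\int w^2$. Therefore
\[
J_\delta(L,w,y)\ge\Lambda\big(1+2/(\sqrt cL)\big)^{-1},
\]
and $L$ is bounded along a minimizing sequence. Rescale the circles to length one and normalize $w$ in $L^{2^*}$. Along a subsequence $L$ converges, $w$ converges uniformly and weakly in $H^1$, and $y$ converges weakly in $L^2$. The limit is admissible, and it is a minimizer because $\Phi$ is convex.
\end{proof}

\subsection{The critical equation for optimal triples}

For $j>0$ define
\begin{equation}\label{g}
g(s)=\delta\max_{0\le y\le1}\big(\kappa jy-\Phi(y)s\big)=
\begin{cases}\delta(\kappa j-s),&0\le s\le j,\\ (\kappa-1)\delta j^2/s,&s\ge j,\end{cases}
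\qquad F(s)=s-s^{n/N}-g(s).
\end{equation}
The function $g$ is positive, decreasing and convex, and $F$ is strictly concave.

\begin{theorem}\label{crit}
Let $0<\delta\le\delta_0$, and let $(L,w,y)$ be a minimizer with $J_\delta\le\Lambda$. After multiplication of $w$ by a constant, we have $w>0$ and
\begin{equation}\label{EL}
-\ddot w+c(1+\delta\Phi(y))w=Aw^{2^*-1},\qquad\int_0^Lw^{2^*}d\tau\le m.
\end{equation}

{\rm(i)} If $y\equiv1$, then $\dot w^2=c((1+\delta)w^2-w^{2^*}-H)$ with a constant $H\ge\kappa\delta\max w^2$.

{\rm(ii)} If $y\not\equiv1$, then $\dot w^2=cF(w^2)$ for some $j>0$. The function $F$ has two zeros $0<a<b<1$, where $j\le b$, and $j<b$ if $n\ge4$. Moreover,
\begin{equation}\label{M}
\int_0^Lw^{2^*}d\tau\ge2\M,\qquad \M:=\frac1N\int_a^b\frac{s^{n/N}\,ds}{\sqrt{sF(s)}}.
\end{equation}
\end{theorem}

\begin{proof}
The function $|w|$ is also a minimizer. It solves the Euler--Lagrange equation, so it has no zero. Normalize it so that the multiplier is $A$. Then $J_\delta=A(\int w^{2^*})^{2/n}$, and \eqref{EL} follows.

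Let $\Gamma$ be a set of positive measure on which $y$ is bounded away from $0$. Subtract $\varepsilon T/((1+\varepsilon)|\Gamma|)$ from $y$ on $\Gamma$, and dilate the circle by $1+\varepsilon$. The new triple is admissible for small $\varepsilon\ge0$. Differentiating at $\varepsilon=0$ and using $AN/n=c$, we obtain
\begin{equation}\label{dil}
\int_0^L\big(c(1+\delta\Phi(y))w^2-cw^{2^*}-\dot w^2\big)d\tau\ge\frac{cT}{|\Gamma|}\int_\Gamma\delta\Phi'(y)w^2d\tau .
\end{equation}
Equality holds if $y$ is also bounded away from $1$ on $\Gamma$. Shrinking $\Gamma$ to a maximum point of $w$ proves (i).

In case (ii) we have $0<T<L$, and $y$ minimizes the convex functional $\int\delta\Phi(y)w^2$ subject to $\int y=T$. Hence there is a multiplier $H$ such that $y(\tau)$ maximizes $Hy-\delta\Phi(y)w(\tau)^2$ over $[0,1]$ for almost every $\tau$. As $y\not\equiv0$, we have $H>0$. Write $H=\kappa\delta j$. Then $y>0$, and $y=1$ where $w^2<j$; for $n\ge4$ also where $w^2=j$. Thus $j\le\max w^2$, strictly if $n\ge4$.

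We have $g'(w^2)=-\delta\Phi(y)$ where $w^2\ne j$, and $\dot w=0$ almost everywhere on $\{w^2=j\}$. So $cF(w^2)-\dot w^2$ is constant by \eqref{EL}. Choose $\Gamma$ so that $y$ stays away from $0$ and $1$ on it. There $\delta\Phi'(y)w^2=H$. Since $T=\int y$, equality in \eqref{dil} says that the constant is zero.

If $w^2$ were a constant $s\ge j$, then $F(s)=0$ and \eqref{EL} would give
\[
\frac nN\big(1-(\kappa-1)\delta\big)\le\frac nNs^{2/N}\le1+\delta,
\]
which is false for $\delta\le\delta_0$. Hence $a=\min w^2$ and $b=\max w^2$ are the two zeros of $F$. The function $s=w^2$ crosses $[a,b]$ at least twice, with $|\dot s|=N\sqrt{sF(s)}$. This gives \eqref{M}.
\end{proof}

\section{The volume of the critical orbits}

Case (ii) of Theorem \ref{crit} now involves only the parameters $\delta$ and $j$. A reduction of this type, from an optimal coefficient to time integrals of a piecewise autonomous equation, is used for a nodal problem in \cite{HWXZ}. Here we must compare the integral $\M$ with its value $m/2$ for the round sphere.

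\begin{theorem}\label{volume}
In case {\rm(ii)} of Theorem \ref{crit} one would have $\M>m/2$. Consequently, for $0<\delta\le\delta_0$, every minimizer with $J_\delta\le\Lambda$ has $y\equiv1$.
\end{theorem}

The second assertion follows from the first by \eqref{EL} and \eqref{M}. We prove the first separately for $n=3$, $n=4$ and $n\ge5$. Square brackets after a function denote divided differences. Since $j\le b<1$,
\begin{equation}\label{k}
g\le\kappa\delta j\le\kappa\delta,\qquad k:=\frac{g(b)}b=1-b^{2/N}=(\kappa-1)\frac{\delta j^2}{b^2}\le\delta .
\end{equation}

\subsection{The case $n=3$}

Here $m/2=\pi/4$ and $b^2(1-b^2)=\delta j^2/3$. We have $j^2\le1-\delta/3$, since otherwise $b^2(1-b^2)\le j^2(1-j^2)<\delta j^2/3$. As $\delta\le3/10$, it follows that
\[
F(j/3)=\tfrac j3\big(1-3\delta-j^2/9\big)\ge0,\qquad\text{so}\qquad a\le j/3.
\]
Put $x=s^2$ and $R(x)=sg(s)-\delta j^2/3$. Then $R=\delta(s-j/3)(j-s)$ for $s\le j$, and $R=0$ for $s\ge j$. The function $sF(s)=x-x^2-\delta j^2/3-R(x)$ vanishes at $x=a^2$ and $x=b^2$. Therefore
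\[
a^2+b^2=1-R[a^2,b^2],\qquad sF(s)=(x-a^2)(b^2-x)(1+G),\qquad G=R[a^2,x,b^2].
\]
The function $\min\{R,0\}$ is concave in $x$ and agrees with $R$ at $a^2$ and $b^2$. So $R$ lies above its chord, that is, $G\le0$. Hence
\[
xG\le(x-a^2)G=R[x,b^2]-R[a^2,b^2].
\]
Substituting $x=a^2\sin^2\vartheta+b^2\cos^2\vartheta$ and using $R(b^2)=0$, we get
\[
\M=\int_0^{\pi/2}\frac{x\,d\vartheta}{\sqrt{1+G}}\ge\int_0^{\pi/2}x\Big(1-\frac G2\Big)d\vartheta\ge\frac\pi4+\frac12\int_0^{\pi/2}\frac{R(x)}{b^2-x}\,d\vartheta .
\]
With $p=\sqrt{x-a^2}$ and $p_j=\sqrt{j^2-a^2}$, the last integral is $\int_0^{p_j}R\,(b^2-x)^{-3/2}dp$. The weight is increasing, while $R\le0$ for $s\le j/3$ and $R\ge0$ afterwards. So this integral is at least $(b^2-j^2/9)^{-3/2}$ times
\[
\int_0^{p_j}R\,dp=\frac23\delta a^2j\,(\chi-\tanh\chi)>0,\qquad\text{where }\chi=\operatorname{arcosh}(j/a).
\]
Thus $\M>\pi/4$.\qed

\subsection{The case $n=4$}

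Here $m/2=2/3$ and $b=1-k\ge0.96$. Also $a<0.1$, because $F(0.1)\ge0.09-2\delta>0$. The function $E(s)=-g[s,b]-k$ is nonincreasing, and it equals $k(b-s)/s$ on $[j,b]$. Hence on $[0,b]$
\begin{equation}\label{E}
\frac{k(b-j)(b-s)}{b^2}\le E(s)\le E(0)=\frac{2k(b-j)}j .
\end{equation}
The relation $F[a,b]=0$ gives $E(a)=a-2k$, so $k\le a/2$. Furthermore,
\[
F(s)=(s-a)(b-s)(1+G),\qquad G=g[a,s,b]=\frac{E(a)-E(s)}{s-a}.
\]
Substitute $s=a\sin^2\vartheta+b\cos^2\vartheta$. By the arithmetic--geometric mean inequality,
\begin{align*}
\M=\int_0^{\pi/2}\frac{s^{3/2}d\vartheta}{\sqrt{1+G}}
&\ge\int_0^{\pi/2}\Big(\frac32s\cos\vartheta-\frac12(1+G)\cos^3\vartheta\Big)d\vartheta\\
&=\frac23+\frac1{2(b-a)}\Big(\int_0^{\pi/2}E(s)\cos\vartheta\,d\vartheta-(a+k)E(a)\Big).
\end{align*}
By \eqref{E}, the last integral is at least $k(b-j)(b-a)/(3b^2)>0.28\,k(b-j)$. On the other hand $a(1-a)=g(a)\le2\delta j$, so that
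\[
(a+k)E(a)\le\frac{3a}j\,k(b-j)\le\frac{6\delta}{1-a}\,k(b-j)<0.27\,k(b-j).
\]
Thus $\M>2/3$.\qed

\subsection{The case $n\ge5$}

Now $\delta\le1/(50N)$. Put
\[
S(x)=(1-x^2)^{N/2},\qquad\beta=\sqrt{1-s^{2/N}},\qquad\ell=g/s,\qquad\sigma=\sqrt{\beta^2-\ell},\qquad\gamma=-g'.
\]
Then $s=S(\beta)$ and $k\le\gamma\le\delta$ on $[a,b]$. The measure $d\mu=s^{2/N}ds/(N\beta)=-S(\beta)\,d\beta$ has an increasing density, and
\[
\M=\int_a^b\frac\beta\sigma\,d\mu,\qquad\frac m2=\mu(0,1).
\]

\emph{Step 1: preliminary bounds.} The quantity $N(1-64^{-2/N})$ increases with $N$ and equals $45/16$ at $N=3$. Since $g\le1/(25N)$, we get $F(1/64)>0$, so $a<1/64$. For $\beta_a=\beta(a)$ it follows that
\begin{equation}\label{ba}
\delta<0.01\,\beta_a^2,\qquad n\beta_a^2\ge75/16 .
\end{equation}
The second bound is checked directly for $3\le N\le6$, and for $N\ge7$ we have $N\beta_a^2>4.8$.

We split the integral at the point $s_1$ where $\beta^2=1/(2n)$, and mark values there by the index $1$. We have $e^{-1/4}\le s_1<b$, the last inequality because $k<1/(2n)$. As $sg(s)$ is nondecreasing, $g_1\le e^{1/4}k$ and $\ell_1\le e^{1/2}k\le0.033/N\le0.11\beta_1^2$. Therefore $\beta_1-\sigma_1\le\ell_1/(1.94\beta_1)$ and $S(\sigma_1)\le1.019s_1$. This gives
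\begin{equation}\label{err}
N(\beta_1-\sigma_1)\le0.025\sqrt n,\qquad
2\int_{\sigma_1}^{\beta_1}S\,dx-\frac{g_1}{\beta_1}\le0.051\frac{g_1}{\beta_1}\le0.093\,k\sqrt n .
\end{equation}

\emph{Step 2: the interval $(a,s_1)$.} With $z=\ell/\beta^2$, write $\beta/\sigma=(1-z)^{-1/2}=1+z/2+\psi(z)$. The function $\psi$ is nonnegative and increasing on $[0,1)$. For $s=ax$, the inequality $g(s)\ge a\beta_a^2-\delta(s-a)$ and \eqref{ba} give $z\ge1-1.01(1-1/x)$. This lower bound lies in $(0,1/x]$ for $1\le x\le4$. Hence
\[
\int_1^4\psi(z)\,dx\ge\frac{\sqrt{12}+\operatorname{arcosh}2}{\sqrt{1.01}}-3-\log2>1 .
\]
Since $4a<s_1$ and the density of $\mu$ increases, $\int_a^{s_1}\psi(z)\,d\mu\ge\mu(0,a)$. Also $z\,d\mu=g\,d(1/\beta)$. Integration by parts yields
\begin{equation}\label{low}
\int_a^{s_1}\frac\beta\sigma\,d\mu\ge\int_{\beta_1}^1S\,dx+\frac12\Big(\frac{g_1}{\beta_1}-\frac{g(a)}{\beta_a}+\int_a^{s_1}\frac\gamma\beta\,ds\Big).
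\end{equation}

\emph{Step 3: the interval $(s_1,b)$.} Differentiation of $\sigma^2$ gives
\begin{equation}\label{sig}
-Ns\sigma\sigma'=s^{2/N}-\tfrac N2(\ell+\gamma)\le1-\sigma^2 .
\end{equation}
With $\xi=\ell s^{-2/N}$ we have $S(\sigma)=s(1+\xi)^{N/2}$ and $(1+\xi)^{N/2}(1-N\xi/2)\le1$. So the equality in \eqref{sig} implies
\[
-S(\sigma)\sigma'\le\frac{s^{2/N}}{N\sigma}-\frac{\gamma S(\sigma)}{2s\sigma},
\]
and hence
\begin{equation}\label{up}
\int_{s_1}^b\frac\beta\sigma\,d\mu\ge\int_0^{\sigma_1}S\,dx+\frac12\int_{s_1}^b\frac{\gamma S(\sigma)}{s\sigma}\,ds .
\end{equation}

\emph{Step 4: conclusion.} Let $\varpi=1/\beta$ on $(a,s_1)$ and $\varpi=S(\sigma)/(s\sigma)$ on $(s_1,b)$. Then $\varpi\ge1/\beta_a$. Use the substitution $s=S(x)$ on the first interval and the inequality in \eqref{sig} on the second. This gives
\[
\int_a^b\varpi\,ds\ge C_n-\frac a{\beta_a}-N(\beta_1-\sigma_1),\qquad C_n:=N\int_0^1(1-x^2)^{N/2-1}dx .
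\]
Since $\gamma\ge k$ and $\int_a^b(\gamma-k)\,ds=g(a)-k(2b-a)$, we obtain
\[
\int_a^b\gamma\varpi\,ds-\frac{g(a)}{\beta_a}\ge k\Big(C_n-\frac{2b}{\beta_a}-N(\beta_1-\sigma_1)\Big).
\]
Now $C_5=3\pi/4$, $C_6=8/3$ and $C_{n+2}/C_n=n/(n-1)>\sqrt{(n+2)/n}$. Thus $C_n\ge1.05\sqrt n$. By \eqref{ba}, $2b/\beta_a\le0.924\sqrt n$. Adding \eqref{low} and \eqref{up} and using \eqref{err}, we conclude that
\[
2\M-m\ge(1.05-0.924-0.025-0.093)\,k\sqrt n>0 .
\]
Theorem \ref{volume} is proved.\qed

\section{The determination of $B_0$ and of the extremals}

\subsection{The Delaunay solutions}

For $0<h<h_*:=\frac2n(N/n)^{N/2}$, let $w_h$ be the positive periodic solution of $-\ddot w+cw=Aw^{2^*-1}$ with a maximum at $0$ and with first integral
\[
\dot w^2=c(w^2-w^{2^*}-h).
\]
Its least period and its volume $\int w_h^{2^*}$ over one period are
\begin{equation}\label{PV}
P(h)=\frac2N\int\frac{ds}{\sqrt{s(s-s^{n/N}-h)}},\qquad
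V(h)=\frac2N\int\frac{s^{n/N}ds}{\sqrt{s(s-s^{n/N}-h)}},
\end{equation}
both integrals being taken between the two zeros of $s-s^{n/N}-h$.

For every $p>1$, the period of the positive periodic solutions of $u''-u+u^p=0$ increases strictly with the energy \cite{Ya,BDL}. Thus $P$ decreases strictly, from $\infty$ to $2\pi/\sqrt N$.

\begin{lemma}\label{del}
The function $V$ decreases strictly from $m$ to $2\pi N^{-1/2}(N/n)^{n/2}$. As $h\to0$,
\[
P(h)=\frac2N\log\frac{2^n}h+o(1),\qquad V(h)=m-h+o(h).
\]
\end{lemma}

\begin{proof}
As $h\to0$, $w_h$ tends locally uniformly to $\cosh^{-N/2}t$, and $w_{\min}^2\sim h$. Also $\dot w^2=c(w^2-w_{\min}^2)(1+O(w^{4/N}))$. So the descent from the maximum to a small level $\varepsilon$ takes time $\frac2N\log(2^{N/2}/\varepsilon)$, and the remaining descent takes time $\frac2N\log(2\varepsilon/\sqrt h)$, up to errors which vanish as first $h\to0$ and then $\varepsilon\to0$. This proves the expansion of $P$.

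The action $I(h)=\int_0^P\dot w_h^2$ satisfies $I'=-cP/2$. The equation and its first integral give $\frac N2V=2I+chP$, and likewise $\frac N2m=2I(0+)$. Therefore
\[
V(h)=m-\frac N2\int_0^h\big(P(h')-P(h)\big)dh' .
\]
This yields the monotonicity and the expansion of $V$. As $h\to h_*$, $w_h^2$ tends to $(N/n)^{N/2}$, which gives the other limit.
\end{proof}

By Lemma \ref{del}, for every $T\ge2\pi/\sqrt N$, and so for every $T\ge T_n$, the system
\begin{equation}\label{sys}
T=P(h)\Big(\frac{V(h)}m\Big)^{\frac1{n-1}},\qquad 1+\delta_T=\Big(\frac m{V(h)}\Big)^{\frac2{n-1}}
\end{equation}
has exactly one solution $(h_T,\delta_T)$, and $\delta_T>0$. Let $\nu_s(\delta)$ be the infimum of $Q_\delta$ over functions of $t$ alone. It is attained, and hence it increases strictly with $\delta$.

\begin{lemma}\label{sym}
Let $T\ge2\pi/\sqrt N$ and $\delta>0$. The minimizers for $\nu_s(\delta)$ are the nonzero multiples of the translates of $w_h(\sqrt{1+\delta}\,t)$, where $P(h)=\sqrt{1+\delta}\,T$. Moreover, $\nu_s(\delta_T)=\Lambda$.
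\end{lemma}

\begin{proof}
A minimizer has no zero. It is not constant, because $(2\pi/T)^2<N(1+\delta)$ makes the second variation at a constant negative in the direction $\cos(2\pi t/T)$. Its least period is $T$: otherwise, stretching one period to length $T$ would lower $\int\dot w^2$ and preserve the other two integrals. After normalization and translation it is therefore $(1+\delta)^{N/4}w_h(\sqrt{1+\delta}\,t)$, with $h$ as stated. Thus
\[
\nu_s(\delta)=A\big((1+\delta)^{(n-1)/2}V(h)\big)^{2/n},
\]
which equals $\Lambda$ at $\delta=\delta_T$ by \eqref{sys}.
\end{proof}

\subsection{The relationship between $T$ and $B_0$}

We first check that Theorem \ref{volume} applies at $\delta=\delta_T$.

\begin{lemma}\label{range}
If $T\ge T_n$, then $\delta_T\le\delta_0$.
\end{lemma}

\begin{proof}
For $n=3$, Lemma \ref{del} gives $1+\delta_T<3\sqrt3/4<1.3$.

Let $n\ge4$, put $\delta=\delta_0$, and suppose that $\delta_T>\delta$. Then $\nu(\delta)\le\nu_s(\delta)<\Lambda$. By Theorems \ref{exist} and \ref{volume}, $\nu(\delta)$ has a minimizer with $y\equiv1$. By Lemma \ref{sym}, its least period is $T$. With $b=\max w^2$, Theorem \ref{crit}(i) gives $H=b(1+\delta-b^{2/N})\ge2\delta b$. Hence $b\le b_0:=(1-\delta)^{N/2}$. Since $s(1+\delta-s^{2/N})$ decreases for $s\ge b$, we get $H\ge H_0:=2\delta b_0$. By monotonicity, $T$ is at most the period of the orbit with constant $H_0$.

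On that orbit $w^2$ ranges over an interval $[xb_0,b_0]$, where $0<x<1$ and
\begin{equation}\label{x}
x\big(1+\delta-(1-\delta)x^{2/N}\big)=2\delta .
\end{equation}
Let $\Pi(s)=s^{n/N}$. Then $(1+\delta)s-\Pi(s)-H_0=(s-xb_0)(b_0-s)\,\Pi[xb_0,s,b_0]$. As $\Pi'''\le0$,
\[
\Pi[xb_0,s,b_0]\ge\Pi[xb_0,b_0,b_0]\ge\frac{\Pi'(b_0)-1-\delta}{b_0}=\frac{2(1-(N+1)\delta)}{Nb_0}.
\]
The substitution $v=\tan\vartheta$ and the symmetry $v\mapsto1/(\sqrt x\,v)$ give
\[
\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\cos^2\vartheta+x\sin^2\vartheta}}\le2\operatorname{arsinh}x^{-1/4}\le\log(2+4x^{-1/2}).
\]
Putting $s=b_0(\cos^2\vartheta+x\sin^2\vartheta)$ in the period integral, we conclude that
\[
T\le\Big(\frac8{N(1-(N+1)\delta)}\Big)^{1/2}\log(2+4x^{-1/2}).
\]
For $n=4$ and $n=5$, the bound $x\ge2\delta/(1+\delta)$ gives $T<6$. For $n\ge6$, \eqref{x} and $1-x^{2/N}\le\frac2N\log\frac1x$ give $x(1+50\log\frac1x)\ge1$. Then $x>1/300$ and $T<12.3/\sqrt N$. In every case $T<T_n$, a contradiction.
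\end{proof}

We can now solve {\bf problem $(B_0)$} for $T\ge T_n$.

\begin{theorem}\label{main}
Let $n\ge3$ and $T\ge2\pi\min\{1,2/\sqrt{n-2}\}$. Let $(h_T,\delta_T)$ be the solution of \eqref{sys}, with $P$ and $V$ given by \eqref{PV}. Then
\[
B_0(M_T)=\frac{n-2}{n\,\omega_n^{2/n}}\,(1+\delta_T).
\]
The extremal functions are exactly
\[
u(t,\theta)=C\,w_{h_T}\big(\sqrt{1+\delta_T}\,(t-t_0)\big),\qquad C\ne0,\quad t_0\in\R .
\]
Moreover, as $T\to\infty$,
\[
\delta_T=\Big(\frac{2^{n+1}\omega_{n-1}}{(n-1)\,\omega_n}+o(1)\Big)e^{-(n-2)T/2}.
\]
\end{theorem}

\begin{proof}
Put $\delta=\delta_T$, so that $0<\delta\le\delta_0$ by Lemma \ref{range}. If $\nu(\delta)<\Lambda$, Theorems \ref{exist} and \ref{volume} give a minimizer with $y\equiv1$. Then $\nu_s(\delta)<\Lambda$, contrary to Lemma \ref{sym}. Hence $\nu(\delta)=\nu_s(\delta)=\Lambda$.

By Theorem \ref{reduce}, inequality \eqref{Q} holds for smooth positive $u$. It extends to all nonzero $u\in H^1(M_T)$ by approximating $|u|$. The functions in the statement give equality, so $\delta$ cannot be lowered. This proves the formula for $B_0$.

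Let $u$ be extremal. Then $|u|$ is extremal and solves the Euler--Lagrange equation. By Trudinger's regularity theorem \cite{Tr} and the maximum principle, it is smooth and positive. So we may assume $u>0$. Its triple from Theorem \ref{reduce} has $J_\delta\le\Lambda=\nu(\delta)$ and is therefore a minimizer. By Theorem \ref{volume}, $y\equiv1$. Thus $u$ is independent of $\theta$, and Lemma \ref{sym} identifies it.

Finally, $h_T\to0$ as $T\to\infty$. Lemma \ref{del} and \eqref{sys} give $\delta_T\sim2h_T/((n-1)m)$ and $T=P(h_T)+o(1)$. Hence $h_T\sim2^ne^{-NT/2}$, and the expansion follows.
\end{proof}

\begin{remark}
In terms of potentials, for $T\ge T_n$ and $\|q\|_{n/2}\le K_n^{-2}$ the first eigenvalue of $-\Delta-q$ on $M_T$ is at least $-c(1+\delta_T)$. By the equality case of H\"older's inequality, the optimal potential is unique up to translation, and it is $q=A(1+\delta_T)\,w_{h_T}(\sqrt{1+\delta_T}\,t)^{4/N}$.
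\end{remark}

\subsection{An explicit example ($n=4$)}

For $n=4$ the integrals \eqref{PV} are elliptic. Let $x\in(0,1)$ be the ratio of the two zeros of $s-s^2-h$. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of the first and second kind with modulus $\sqrt{1-x}$, and put $\mathcal R=(1+x)\mathbf E-x\mathbf K/2$. Then $P=2\sqrt{1+x}\,\mathbf K$ and $V=m(1+x)^{-3/2}\mathcal R$. Theorem \ref{main} becomes
\[
T=2\mathbf K\mathcal R^{1/3},\qquad B_0(M_T)=\frac{1+x}{2\sqrt{\omega_4}\,\mathcal R^{2/3}}\qquad(T\ge2\pi).
\]
On the standard product $\Sp^1\times\Sp^3$, numerical evaluation gives $x\approx0.033$ and $\delta_T\approx0.015$, whereas \eqref{HV} gives $0\le\delta_T\le0.25$.

\section{Further discussion and an open problem}

Theorem \ref{main} determines the constant and the extremals for $T\ge T_n$. Its description of the extremals cannot hold for all circles.

\begin{theorem}
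If $T<T_n^-:=m\,(n/(n-1))^{n/2}$, then no extremal function on $M_T$ is independent of $\theta$.
\end{theorem}

\begin{proof}
Put $\lambda=K_n^{-2}B_0(M_T)$. Testing \eqref{AB} with a constant gives $\lambda\ge A(m/T)^{2/n}>N(n-1)/4$. If $w(t)$ were extremal, the second variation in the direction $w(t)\theta_1$ would give
\[
(n-1)\int w^2\ge\frac4N\int(\dot w^2+\lambda w^2).
\]
Hence $\lambda\le N(n-1)/4$, a contradiction.
\end{proof}

For $n\ge4$ extremals exist by \cite{DD}, so symmetry is indeed broken for $T<T_n^-$. Since $T_n^-\sim\sqrt{2\pi e/n}$ and $T_n\sim4\pi/\sqrt n$, the hypothesis of Theorem \ref{main} is optimal up to a factor bounded independently of $n$.

The value $T_n$ comes from our estimates and is not meant to be sharp. We expect the extremals to be independent of $\theta$ for all $T\ge T_n^-$, but we have not proved this. That question, and the value of $B_0(M_T)$ for $T<T_n$, are left open.

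\end{document}
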